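# Testing Ising models by estimating a functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed to test whether an Ising model on $p$ spins equals a given one, or has independent coordinates. For models of bounded width the answer is of order $p/\varepsilon^2$, where $\varepsilon$ is the separation in total variation. No condition on mixing, degree or the signs of the interactions is needed. Earlier bounds in this generality were quadratic in $p$. The tests estimate a bilinear functional of the interaction and correlation matrices, at sample sizes too small to learn the distribution. Without a bound on the width, uniformity can still be tested at the same rate, but some reference models require more than $p^{1.04}$ observations.

## 1. Introduction

The Ising model is the basic model of dependence among binary variables. Work on it has followed two lines, learning and testing, and the first is well developed. If the total interaction strength at each spin, called the width, is bounded, the parameters can be estimated entrywise from $O(\log p)$ observations, even at low temperature [Vuffray et al. (2016), Klivans and Meka (2017)]. Learning an Ising model within total variation $\varepsilon$ takes order $p^2/\varepsilon^2$ observations in general, and $\tilde O(pd/\varepsilon^2)$ if the degree is at most $d$ [Devroye, Mehrabian and Reddad (2020)].

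Daskalakis, Dikkala and Kamath (2019) introduced the problems of testing identity and independence for these models. At separation $\varepsilon^2$ in symmetrized Kullback–Leibler divergence, they proved a lower bound of order $p/\varepsilon^2$. At bounded width their general test uses $\tilde O(p^2/\varepsilon^4)$ observations. They obtained better bounds for forests, for ferromagnets, and for dense graphs under Dobrushin's condition. Later work gave computational lower bounds [Bezáková et al. (2020)], and nearly linear bounds under a mixing condition when the tester may request conditional samples [Blanca et al. (2023)]. To our knowledge, the gap between $p$ and $p^2$ for ordinary samples has remained open.

We close this gap using an idea of Fan, Rigollet and Wang (2015). They showed that a quadratic functional of a sparse Gaussian correlation matrix can be estimated much better than the matrix, because the entrywise errors cancel in the sum. They also turned functional estimators into optimal tests.

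For Ising models the relevant functional pairs correlations with interactions, and this raises two difficulties. Interactions are not expectations, so their estimates have biases that need not cancel. Also, at low temperature, the errors in the empirical correlations are strongly dependent. We control the bias with bounded weights that balance each nodewise regression exactly. The resulting bound involves only the fourth moments of the individual correlation errors, so their dependence does not matter.

Section 2 states the two testing problems. Section 3 solves both at bounded width, and Section 4 considers unbounded width. The longer proofs are in the appendices.

*Notation.* We write $\|\cdot\|$ for the Euclidean norm and $[p]=\{1,\dots,p\}$. For symmetric arrays, $\langle A,B\rangle=\sum_{i<j}A_{ij}B_{ij}$ and $\|A\|_4^4=\sum_{i<j}A_{ij}^4$. For a function $F$ of spins, $\partial_jF=(F|_{x_j=1}-F|_{x_j=-1})/2$. The uniform law on $\{-1,1\}^p$ is $\mathsf U$. Throughout, $p\ge2$ and $\lambda\ge1$. The letters $c,C$ denote universal positive constants, and $C_\lambda$ denotes a positive number at most $e^{C\lambda}$. Their values may differ between occurrences.

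## 2. Two motivating problems

An Ising model is a law on $\{-1,1\}^p$ of the form
$$P(x)\propto\exp\Big(\sum_{i<j}J_{ij}x_ix_j+\sum_ih_ix_i\Big),$$
where $J$ is symmetric with zero diagonal. Let $\mathcal I(\lambda)$ be the class of models of width at most $\lambda$, that is,
$$\max_i\Big(|h_i|+\sum_j|J_{ij}|\Big)\le\lambda .$$
For large constant $\lambda$, this class contains models with many phases and long-range correlations. The local field $\ell_i(x)=h_i+\sum_jJ_{ij}x_j$ satisfies $\mathbb E[X_i\mid X_{-i}]=\tanh\ell_i(X)$.

We observe independent draws from an unknown $P$. A test *succeeds* if both its worst-case error probabilities are at most $1/5$. Separation is measured by
$$K(P,P_0)=\mathsf{KL}(P,P_0)+\mathsf{KL}(P_0,P)\ \ge\ 4\,\mathsf{TV}(P,P_0)^2 ,$$
where the inequality is Pinsker's. We prove upper bounds for $K\ge\varepsilon^2$ and lower bounds for $\mathsf{TV}\ge\varepsilon$, so each result holds for both notions.

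### 2.1. Testing identity

Given $P_0\in\mathcal I(\lambda)$, the goodness-of-fit problem is
$$H_0:\ P=P_0\qquad\text{vs.}\qquad H_1:\ P\in\mathcal I(\lambda),\ K(P,P_0)\ge\varepsilon^2. \tag{2.1}$$
Let $J^0,h^0,\ell^0$ belong to $P_0$, and let $\mathbb E_0$ be expectation under $P_0$. Put
$$\Delta=J-J^0,\qquad g=h-h^0,\qquad H(x)=\langle\Delta,xx^\top\rangle+g^\top x .$$
Then $K(P,P_0)=\mathbb EH-\mathbb E_0H$. The divergence is therefore bilinear in the change of parameters and the change of moments.

### 2.2. Testing independence

For $P\in\mathcal I(\lambda)$, the second problem is
$$H_0:\ J=0\qquad\text{vs.}\qquad H_1:\ K(P,P')\ge\varepsilon^2\text{ for every product law }P'. \tag{2.2}$$
The fields $h_i$ are unknown under both hypotheses.

## 3. Optimal testing at bounded width

We estimate a functional that dominates $K=K(P,P_0)$. The added term will absorb the bias of the estimator. Define
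$$\delta(x)=\ell(x)-\ell^0(x)=g+\Delta x,\qquad \xi_i(x)=x_i-\tanh\ell^0_i(x),$$
$$G(x)=\delta(x)^\top\xi(x),\qquad D=\mathbb E\|\delta(X)\|^2,\qquad \Psi=K+\mathbb EG .$$
Since $\mathbb EG=\sum_i\mathbb E[\delta_i(\tanh\ell_i-\tanh\ell_i^0)]$, we have
$$\Psi\ge K+D/\cosh^2\lambda, \tag{3.1}$$
and $\Psi=0$ when $P=P_0$.

The main step concerns linear functionals of the interactions. It is proved in Appendix B.

**Proposition 3.1.** *Let $P_0\in\mathcal I(\lambda)$ and $n\ge e^{C\lambda}p$, with $C$ large enough. For every symmetric array $A$ there is a statistic $\hat L(A)$, based on $n$ observations, such that for all $P\in\mathcal I(\lambda)$,*
$$\mathbb E\big|\hat L(A)-\langle\Delta,A\rangle\big|\le C_\lambda\|A\|_4\Big(\sqrt{p/n}+D\Big).$$

Split the data into two batches of size $n$ and one further observation $X^0$. Write $\tau=p/n$. With a bar denoting the average over the first batch, set
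$$B_{ij}=\overline{x_ix_j+\xi_ix_j+\xi_jx_i}-\mathbb E_0X_iX_j,\qquad b_i=\overline{x_i+\xi_i}-\mathbb E_0X_i,$$
$$A_{ij}=B_{ij}-b_iX^0_j-b_jX^0_i .$$
Our estimator is $\hat\Psi=\hat L(A)$, computed from the second batch. We use it only on the observable event
$$\mathcal E=\big\{\|A\|_4+\|b\|\le C_1\sqrt\tau\big\},$$
where $C_1$ is a sufficiently large universal constant.

**Theorem 3.1.** *Under the conditions of Proposition 3.1,*
$$\mathbb E\big[|\hat\Psi-\Psi|\,\mathbf 1_{\mathcal E}\big]\le C_\lambda\big(\tau+\sqrt{\tau\Psi}+\sqrt\tau\,\Psi\big). \tag{3.2}$$
*If $P=P_0$, then $\mathcal E$ has probability at least $9/10$.*

**Theorem 3.2.** *For $0<\varepsilon\le1$, each of the problems (2.1) and (2.2) has a successful test that uses at most $e^{C\lambda}p/\varepsilon^2$ observations.*

Both theorems are proved in Appendix C. The matching lower bound is essentially that of Daskalakis, Dikkala and Kamath (2019) and Canonne et al. (2020). We include a short proof, based on their random matchings.

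**Theorem 3.3.** *If $\varepsilon\le c$ and $n\le cp/\varepsilon^2$, no test on $n$ observations succeeds in distinguishing $\mathsf U$ from the models in $\mathcal I(1)$ that are at total variation at least $\varepsilon$ from every product law.*

We make three remarks before the proof.

1. For every fixed $\lambda$ and $\varepsilon\le c$, both problems have minimax sample size of order $p/\varepsilon^2$, with no logarithmic factor. We do not claim that the dependence on $\lambda$ is optimal.

2. The first two terms of (3.2) are the second-order and first-order errors familiar from quadratic functionals. They cross at $\Psi\asymp p/n$, which is the detection boundary.

3. The tests solve $p$ convex quadratic programs. The identity test also needs the first two moments of $P_0$. These can be replaced by averages over $n$ draws from $P_0$, as explained in Appendix C.

**Proof of Theorem 3.3.** Let $k=\lfloor p/2\rfloor$ and $\rho=C\varepsilon/\sqrt k\le1/2$. For a permutation $\pi$ of $[k]$, let $P_\pi$ have density
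$$f_\pi(x)=\prod_{i\le k}(1+\rho x_ix_{k+\pi(i)})$$
with respect to $\mathsf U$. Its width is $\operatorname{artanh}\rho\le1$.

The distance $\mathsf{TV}(P_\pi,\mathsf U)$ equals that between the binomial laws with $k$ trials and parameters $(1+\rho)/2$ and $1/2$. It is therefore at least $c\min(1,\rho\sqrt k)\ge3\varepsilon$. Under $P_\pi$, the first $k$ spins are jointly uniform, and so are the remaining spins. Hence any product law $P'$ satisfies $\mathsf{TV}(P',\mathsf U)\le2\,\mathsf{TV}(P',P_\pi)$. It follows that $\mathsf{TV}(P',P_\pi)\ge\varepsilon$.

Let $c_l$ count the cycles of length $l$ in $\pi^{-1}\pi'$. In the expansion of $f_\pi f_{\pi'}$, only unions of whole cycles have nonzero mean. Thus $\mathbb E_{\mathsf U}f_\pi f_{\pi'}=\prod_l(1+\rho^{2l})^{c_l}$. For a uniform permutation and any integers $k_l\ge0$,
$$\mathbb E\prod_l\binom{c_l}{k_l}\le\prod_l\frac1{l^{k_l}k_l!}.$$
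Put $w_l=(1+\rho^{2l})^n$. If $n\rho^2\le1/4$, then $w_l-1\le2n\rho^{2l}$. By binomial expansion, the uniform mixture $\bar P$ of the laws $P_\pi^{\otimes n}$ satisfies
$$1+\chi^2(\bar P,\mathsf U^{\otimes n})=\mathbb E\prod_lw_l^{c_l}\le\exp\Big(\sum_l\frac{w_l-1}l\Big)\le e^{2/3}<2 .$$
So $\mathsf{TV}(\bar P,\mathsf U^{\otimes n})<1/2$, and the two error probabilities sum to more than $1/2$. ∎

## 4. Extension to unbounded width

### 4.1. Testing uniformity

Without external fields, independence means $P=\mathsf U$. For this null hypothesis no restriction on the alternative is needed.

**Theorem 4.1.** *For $0<\varepsilon\le1$, there is a successful test of $P=\mathsf U$ against all Ising models with $K(P,\mathsf U)\ge\varepsilon^2$ that uses at most $Cp/\varepsilon^2$ observations.*

By Theorem 3.3 this rate is optimal. The test, given in Appendix D, estimates the sum of the squared first and second moments. Without fields, this is half the off-diagonal functional $Q(\Sigma)$ of Fan, Rigollet and Wang (2015).

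### 4.2. A superlinear lower bound

For Gaussian laws, order $p/\varepsilon^2$ observations suffice whatever the reference covariance, because the data can be whitened [see Cai and Ma (2013)]. The analogous statement for Ising models is false.

**Theorem 4.2.** *For all large $p$, there is an Ising model $P_0$ such that no test on $n\le p^{1.04}$ observations succeeds in distinguishing $P_0$ from the Ising models $P$ with $\mathsf{TV}(P,P_0)\ge1/5$.*

Some dependence on $\lambda$ in Theorem 3.2 is therefore necessary, even in total variation. For unrestricted reference models we do not determine the exponent of $p$, which lies between $1.04$ and $2$. The proof is in Appendix E.

## Appendix A. Three technical lemmas

Put $\zeta_u=x_ue^{-x_u\ell_u(x)}$, so that $x_u-\tanh\ell_u=\zeta_u/\cosh\ell_u$. This is the interaction screening score of Vuffray et al. (2016). Summing over $x_u$ gives
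$$\mathbb E[\zeta_u^2\mid X_{-u}]=1,\qquad \mathbb E[\zeta_uF]=\mathbb E[\partial_uF/\cosh\ell_u]. \tag{A.1}$$

The first lemma is a discrete second-order Stein inequality, in the spirit of Chatterjee (2007) and Bellec and Zhang (2021).

**Lemma A.1.** *Consider an Ising model of width at most $\lambda$ on any finite set of spins. If each $F_u$ does not depend on $x_u$, then, with $C_0=(1+2\lambda)e^\lambda$,*
$$\mathbb E\Big(\sum_u\zeta_uF_u\Big)^2\le C_0\Big(\sum_u\mathbb EF_u^2+\sum_{u,w}\mathbb E(\partial_wF_u)^2\Big).$$

**Proof.** By (A.1), the diagonal terms sum to $\sum_u\mathbb EF_u^2$. For $u\ne w$, condition on all other spins. The pair then has law
$$N^{-1}\exp(J_{uw}x_ux_w+c_ux_u+c_wx_w),$$
where $N\ge4$ by Jensen's inequality. Multiplying this by $\zeta_u\zeta_w$ gives $N^{-1}(x_ux_w\cosh J_{uw}-\sinh J_{uw})$.

Write $F_u=\bar F_u+x_w\partial_wF_u$ and $F_w=\bar F_w+x_u\partial_uF_w$. The conditional mean of $\zeta_u\zeta_wF_uF_w$ is
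$$\frac4N\big(\cosh J_{uw}\;\partial_wF_u\,\partial_uF_w-\sinh J_{uw}\;\bar F_u\bar F_w\big).$$
Now use $\cosh J_{uw}\le e^\lambda$, $|\sinh J_{uw}|\le e^\lambda|J_{uw}|$ and
$$|\bar F_u\bar F_w|\le F_u^2+(\partial_wF_u)^2+F_w^2+(\partial_uF_w)^2 .$$
Summing over pairs, with $\sum_w|J_{uw}|\le\lambda$, proves the claim. ∎

Let $z_i(x)$ be the vector $x$ with its $i$th coordinate replaced by $\sqrt p$. Given observations $X^1,\dots,X^n$, let $Z_i$ be the matrix with rows $z_i(X^s)$. It does not involve spin $i$ of any observation.

Call an $n\times p$ matrix *spread* if, for every $v$, at least $\alpha n$ of its rows $z$ satisfy $|z^\top v|\ge\alpha\|v\|$. Call it *well spread* if at least $2\alpha n$ rows do. The next lemma fixes $\alpha$, using the small-ball method of Koltchinskii and Mendelson (2015).

**Lemma A.2.** *There is $\alpha\in[e^{-C\lambda},1]$, depending only on $\lambda$, with the following property. If $P\in\mathcal I(\lambda)$ and $n\ge Cp/\alpha^2$, each $Z_i$ is well spread with probability at least $1-e^{-2\alpha^2n}$.*

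**Proof.** Let $t=1/(6\sqrt{C_0}\cosh\lambda)$ and $\alpha=\min\{t/3,\,1/(4+4e^{2\lambda})\}$. We first show that $S=v^\top z_i(X)$ satisfies
$$\mathbb P(|S|\ge\alpha\|v\|)\ge4\alpha. \tag{A.2}$$
Write $S=\sqrt p\,v_i+w^\top X$, where $w_i=0$. If $|v_i|\ge2\|w\|$, then $|S|\ge|v_i|/2\ge\|v\|/3$ always. Otherwise, rescale so that $\|w\|=1$, which gives $\|v\|\le3$. There are two cases.

*Case 1: some $|w_j|\ge t$.* Given the other spins, one value of $X_j$ makes $|S|\ge t$. That value has conditional probability at least $1/(1+e^{2\lambda})$.

*Case 2: all $|w_j|<t$.* Let $F$ be $S$ clipped to $[-3t,3t]$. Then $w_j\partial_jF\ge0$, and $w_j\partial_jF=w_j^2$ when $|S|\le t$. By (A.1) and Lemma A.1,
$$\frac{\mathbb P(|S|\le t)}{\cosh\lambda}\le\mathbb E\Big[F\sum_jw_j\zeta_j\Big]\le3t\sqrt{C_0}.$$
Hence $\mathbb P(|S|\le t)\le1/2$. This proves (A.2).

The sets $\{z:|z^\top v|\ge\alpha\|v\|\}$ are unions of two halfspaces, so they form a class of VC dimension $O(p)$. The largest deviation of their empirical frequencies from their probabilities has mean at most $C\sqrt{p/n}\le\alpha$. By the bounded differences inequality, it exceeds $2\alpha$ with probability at most $e^{-2\alpha^2n}$. ∎

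For $u\in\mathbb R^p$, define
$$a(Z,u)=\operatorname{argmin}\big\{\|a\|^2:\ a\in[-1,1]^n,\ Z^\top a=nu\big\}, \tag{A.3}$$
with $a(Z,u)=0$ if the constraints are infeasible. Such vectors are known as Kashin representations [Lyubarskii and Vershynin (2010)]. They also resemble the balancing weights of Athey, Imbens and Wager (2018). We need their stability under a spin flip.

**Lemma A.3.** *Let $\|u\|\le\alpha^2/2$ and $\alpha n\ge4$. If $Z$ is spread, (A.3) is feasible. If $Z$ is well spread and $Z^{tj}$ is obtained by changing entry $(t,j)$ by $\pm2$, then*
$$\sum_{t,j}\|a(Z,u)-a(Z^{tj},u)\|^2\le\frac{2n}{\alpha^2}+\frac{32p}{\alpha^3}.$$

**Proof.** Let $\psi$ denote clipping to $[-1,1]$, and let $z_s$ be the rows of $Z$. The convex function
$$v\mapsto\frac1n\sum_s\int_0^{z_s^\top v}\psi\;-\;u^\top v$$
is at least $\alpha(\alpha\|v\|-1/2)-\alpha^2\|v\|/2$, so it has a minimizer $v$. At this point $a=\psi(Zv)$ satisfies $Z^\top a=nu$.

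The vector $a$ is the projection of $Zv$ on the cube. Any feasible $a''$ therefore satisfies
$$\langle a''-a,a\rangle=\langle a''-a,a-Zv\rangle\ge0,$$
with the Euclidean inner product. Thus $a=a(Z,u)$. Moreover,
$$\tfrac12\alpha^2\|v\|\ \ge\ u^\top v=\frac1n\sum_s\psi(z_s^\top v)\,z_s^\top v\ \ge\ \alpha^2\|v\|\,\psi(\alpha\|v\|).$$
It follows that $\|v\|\le1/(2\alpha)$ and $u^\top v\le\alpha/4$. In particular, at most $\alpha n/4$ coordinates are clipped.

Now let $Z$ be well spread and $Z'=Z+\sigma e_te_j^\top$, with $|\sigma|=2$. Then $Z'$ is spread; let $a',v'$ correspond to it. Since $\psi$ is nondecreasing and 1-Lipschitz, and $Z^\top a=Z'^\top a'$,
$$\begin{aligned}\|a-a'\|^2&\le\langle a-a',Zv-Z'v'\rangle=\sigma(a'_tv_j-a_tv'_j)\\&\le2|v_j|\,\|a-a'\|+2\|v-v'\| .\end{aligned}$$
At least $\alpha n-\alpha n/2-1\ge\alpha n/4$ indices $s\neq t$ are clipped in neither problem and satisfy $|z_s^\top(v-v')|\ge\alpha\|v-v'\|$. Hence $\|a-a'\|^2\ge\alpha^3n\|v-v'\|^2/4$. Combining the two bounds gives
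$$\|a-a'\|\le2|v_j|+4(\alpha^3n)^{-1/2}.$$
Square this and sum over $(t,j)$. ∎

## Appendix B. Proof of Proposition 3.1

We define $\hat L(A)$ when $\|A\|_4=\alpha^2/4$, and extend it by homogeneity.

*Step 1: assigning pairs to spins.* For every nonempty $I\subset[p]$, the Cauchy–Schwarz inequality gives
$$\sum_{i\in I}\sum_{j\in I\setminus\{i\}}A_{ij}^2\le\sqrt2\,|I|\,\|A\|_4^2 .$$
Starting from $I=[p]$, choose the $i\in I$ with the smallest inner sum. Set $u_{ij}=A_{ij}$ for $j\in I\setminus\{i\}$ and $u_{ij}=0$ otherwise. Remove $i$ from $I$ and repeat. This produces vectors $u_i\in\mathbb R^p$ with
$$u_{ii}=0,\qquad \|u_i\|\le\alpha^2/2,\qquad \sum_{i,j}\Delta_{ij}u_{ij}=\langle\Delta,A\rangle .$$

*Step 2: the estimator.* Let $(a_{si})_{s\le n}=a(Z_i,u_i)$, and put
$$\hat L(A)=\frac1n\sum_{s,i}a_{si}Y_i(X^s),\qquad Y_i=\cosh^2(\ell_i^0)\,(x_i-\tanh\ell_i^0).$$
Expanding $\tanh\ell_i$ around $\ell_i^0$ gives
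$$Y_i=\delta_i+r_i+\omega_i\zeta_i,\qquad |r_i|\le C_\lambda\delta_i^2,\qquad \omega_i=\frac{\cosh^2\ell_i^0}{\cosh\ell_i}.$$

The function $\delta_i(x)$ is linear in $z_i(x)$, with coefficients $\Delta_{ij}$ for $j\ne i$ and $g_i/\sqrt p$ for $j=i$. Let $\mathcal G$ be the event that all $Z_i$ are spread. On $\mathcal G$, the constraint in (A.3) gives $n^{-1}\sum_{s,i}a_{si}\delta_i(X^s)=\langle\Delta,A\rangle$. Hence, on $\mathcal G$,
$$\hat L(A)-\langle\Delta,A\rangle=\frac1n\sum_{s,i}a_{si}r_i(X^s)+\frac1n\sum_{s,i}F_{si}\,\zeta_i(X^s), \tag{B.1}$$
where $F_{si}=\tilde a_{si}\,\omega_i(X^s)$ and $\tilde a_{si}=a_{si}\mathbf 1\{Z_i\text{ is spread}\}$.

*Step 3: the error.* Because $|a_{si}|\le1$, the first term of (B.1) has expected absolute value at most $C_\lambda D$.

For the second term, regard the whole sample as one Ising model on $np$ spins. Its width is at most $\lambda$. The function $F_{si}$ does not depend on $X_i^s$, is bounded by $C_\lambda$, and satisfies
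$$|\partial_{tj}F_{si}|\le C_\lambda|\partial_{tj}\tilde a_{si}|+C_\lambda\mathbf 1\{t=s\}\big(|J_{ij}|+|J^0_{ij}|\big).$$
Fix $i$. When $Z_i$ is well spread, Lemma A.3 bounds $\sum_{s,t,j}(\partial_{tj}\tilde a_{si})^2$ by $C_\lambda n$. This sum never exceeds $n^2p$. By Lemma A.2, its mean is at most
$$C_\lambda n+n^3e^{-2\alpha^2n}\le C_\lambda n .$$
Summing over $i$ and applying Lemma A.1, we obtain
$$\mathbb E\Big(\frac1n\sum_{s,i}F_{si}\,\zeta_i(X^s)\Big)^2\le C_\lambda\frac pn .$$

Finally, $|\hat L(A)|+|\langle\Delta,A\rangle|\le C_\lambda p$ always. The complement of $\mathcal G$ thus contributes at most $C_\lambda p^2e^{-2\alpha^2n}\le C_\lambda n^{-1/2}$. The total error is at most $C_\lambda(\sqrt{p/n}+D)$, and $\alpha^{-2}\le C_\lambda$ completes the proof. ∎

## Appendix C. Proofs of Theorems 3.1 and 3.2

**Proof of Theorem 3.1.** Let
$$V=\langle\Delta,B\rangle+g^\top b=\overline{H+G}-\mathbb E_0H,$$
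so that $\mathbb EV=\Psi$. The function $\Lambda=\log(P/P_0)$ differs from $H$ by a constant and satisfies $|\Lambda|\le4\lambda p$. For all real $t$,
$$t(1-e^{-t})\ge\frac{t^2}{1+|t|}. \tag{C.1}$$
Since $K=\mathbb E[\Lambda(1-e^{-\Lambda})]$, this gives
$$\operatorname{var}(H)\le\mathbb E\Lambda^2\le(1+4\lambda p)K. \tag{C.2}$$
Also $\mathbb EG^2\le4pD$. By (3.1), $\operatorname{var}(V)\le C_\lambda\tau\Psi$.

Substituting $g=\delta(X^0)-\Delta X^0$ shows that $V=\langle\Delta,A\rangle+b^\top\delta(X^0)$. Therefore
$$|\hat\Psi-\Psi|\le|\hat L(A)-\langle\Delta,A\rangle|+\|b\|\,\|\delta(X^0)\|+|V-\Psi| .$$
The second batch is independent of $A$ and $\mathcal E$, so Proposition 3.1 applies conditionally. After multiplication by $\mathbf 1_{\mathcal E}$, the three terms have means at most
$$C_\lambda\sqrt\tau(\sqrt\tau+D),\qquad C_1\sqrt{\tau D},\qquad C_\lambda\sqrt{\tau\Psi}.$$
Together with (3.1), this proves (3.2).

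If $P=P_0$, each $B_{ij}$ and $b_i$ is an average of $n$ independent centered variables bounded by $10$. Hence
$$\mathbb EB_{ij}^4\le C/n^2,\qquad \mathbb Eb_i^4\le C/n^2. \tag{C.3}$$
These bounds imply $\mathbb E(\|A\|_4+\|b\|)\le C\sqrt\tau$. Markov's inequality gives $\mathbb P(\mathcal E^c)\le1/10$. ∎

If the moments of $P_0$ are replaced by averages over $n$ independent draws from $P_0$, the proof is unchanged. Indeed (C.3) still holds, and (C.2) also bounds the variance of $H$ under $P_0$, because $K$ is symmetric.

**Proof of Theorem 3.2.** Reject if $\mathcal E$ fails or $\hat\Psi>\varepsilon^2/2$. Take $n=\lceil e^{C\lambda}p/\varepsilon^2\rceil$ with $C$ large.

*Identity.* Under the null, $\Psi=0$. The rejection probability is then at most $1/10+2C_\lambda\tau/\varepsilon^2\le1/5$.

Under the alternative, $\Psi\ge\varepsilon^2$. Acceptance requires both $\mathcal E$ and $|\hat\Psi-\Psi|\ge\Psi/2$. By (3.2), this has probability at most
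$$2C_\lambda\big(\tau/\varepsilon^2+\sqrt\tau/\varepsilon+\sqrt\tau\big)\le1/5 .$$

*Independence.* Compute the sample means from a third batch, clip them to $[-\tanh\lambda,\tanh\lambda]$, and call the result $\hat m$. Run the identity test with $P_0$ the product law of mean $\hat m$. Under the alternative, the preceding argument applies conditionally on $\hat m$.

Under the null, let $m=\mathbb EX$. Then $\mathbb E(\hat m_i-m_i)^4\le C/n^2$. Given $\hat m$, the means of $B_{ij}$ and $b_i$ are at most $2|\hat m_i-m_i|+2|\hat m_j-m_j|$ in absolute value. So (C.3) holds again, and $\mathbb P(\mathcal E^c)\le1/10$. Furthermore,
$$\Psi=2\sum_ig_i(m_i-\hat m_i)\le2\cosh^2\lambda\,\|m-\hat m\|^2$$
has mean at most $C_\lambda\tau$. By (3.2), $\mathbb E[|\hat\Psi|\mathbf 1_{\mathcal E}]\le C_\lambda\tau$, and the conclusion follows as before. ∎

## Appendix D. Proof of Theorem 4.1

We use hypercontractivity to find a signal in low-degree moments, as De et al. (2024) do for truncated distributions. We control the variance by squaring the kernel, an idea of Canonne et al. (2021).

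Let $x^S=\prod_{i\in S}x_i$ and $W(x,y)=\sum_{1\le|S|\le2}x^Sy^S$. For independent $X,X'\sim P$, put
$$\mu=\mathbb EW(X,X')=\sum_{1\le|S|\le2}(\mathbb EX^S)^2,\qquad \nu=\mathbb EW(X,X')^2 .$$

*The signal.* Let $\Lambda=\log(P/\mathsf U)$ and $\sigma^2=\mathbb E_{\mathsf U}\Lambda^2$. By Parseval's identity and the Cauchy–Schwarz inequality, $K\le\sigma\sqrt\mu$.

Since $\Lambda$ has degree two, Bonami's lemma gives $\mathbb E_{\mathsf U}\Lambda^4\le81\sigma^4$ [O'Donnell (2014), Chapter 9]. The Paley–Zygmund inequality then gives $\mathsf U(|\Lambda|\ge\sigma/2)\ge c$. By (C.1),
$$K=\mathbb E_{\mathsf U}[\Lambda(e^\Lambda-1)]\ge\frac{c\,\sigma^2}{1+\sigma}.$$
If $\sigma\ge1$, the two bounds on $K$ give $\mu\ge c$. If $\sigma<1$, they give $\mu\ge cK$. Every alternative therefore has $\mu\ge c_1\varepsilon^2$, for a universal $c_1>0$.

*The variance.* Consider any kernel $\Phi(x)^\top\Phi(y)$ with mean $\mu'$ and second moment $\nu'$. Then $\mu'=\|\mathbb E\Phi\|^2$ and $\nu'=\|\mathbb E\Phi\Phi^\top\|_{\mathsf F}^2$, so $\mathbb E(\Phi^\top\mathbb E\Phi)^2\le\mu'\sqrt{\nu'}$. By Hoeffding's formula, its U-statistic has variance at most
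$$4\mu'\sqrt{\nu'}/n+4\nu'/n^2. \tag{D.1}$$
Both $W$ and $W^2$ are kernels of this form. Let $\hat\mu$ and $\hat\nu$ be their U-statistics. Reject if $\hat\nu>10p^2$ or $\hat\mu>c_1\varepsilon^2/2$.

Under the null, $\mu=0$ and $\nu\le p^2$. Hence $\mathbb P(\hat\nu>10p^2)\le1/10$ and $\operatorname{var}(\hat\mu)\le4\tau^2$.

Under an alternative with $\nu\le20p^2$, (D.1) gives $\operatorname{var}(\hat\mu)\le C(\mu\tau+\tau^2)$. Under an alternative with $\nu>20p^2$, we use $|W|\le p^2$ to get $\mathbb EW^4\le p^4\nu$. Then (D.1) gives $\operatorname{var}(\hat\nu)\le C\nu^2(\tau+\tau^2)$.

In each case, Chebyshev's inequality completes the proof when $\tau\le c\varepsilon^2$. ∎

## Appendix E. Proof of Theorem 4.2

We use the interpolation argument by which Alman and Williams (2017) showed that Hadamard matrices are not rigid. It yields nearly uncorrelated densities that are limits of an exponential family of small dimension.

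*Step 1: a family of densities.* Let $k$ be the largest multiple of $12$ with $2^k\le p/4$. Let $\mathcal U$ be the set of subsets of $[k]$ of size $k/2$, with the uniform law. Its size satisfies $N\ge2^k/(k+1)$.

Put $T=\{k/12,\dots,5k/12-1\}$. For $u,w\in\mathcal U$ and $t=|u\cap w|$, define
$$f_w(u)=\kappa^{-1}\big(2+(-1)^t\big)\mathbf 1\{t\in T\}.$$
By symmetry, a single constant $\kappa$ makes the average of $f_w(u)$ over either argument equal to $1$.

Let $\mathsf h$ be the binary entropy, so that $\mathsf h(1/6)<0.651$ and $\mathsf h(1/3)<0.9183$. Since $\mathbb P(t=j)=\binom{k/2}j^2/N$,
$$\eta:=\mathbb P(t\notin T)\le2(k+1)2^{(\mathsf h(1/6)-1)k}.$$
Thus $\eta^3\le2^{-k}$ for large $k$.

View kernels as operators on $L_2(\mathcal U)$. The kernel $(-1)^t$ is a submatrix of a Hadamard matrix of order $2^k$. Its operator norm is at most $2^{k/2}/N$, and its Hilbert–Schmidt norm is $1$. In particular $\mathbb E(-1)^t\to0$, so
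$$\kappa\to2,\qquad \tfrac12\,\mathbb E_u|f_w(u)-1|\to\tfrac14 .$$

The kernel $R=(2+(-1)^t)\mathbf 1\{t\notin T\}$ has operator norm at most $3\eta$ and squared Hilbert–Schmidt norm at most $9\eta$. Now $f-1$ is the compression of $\kappa^{-1}((-1)^t-R)$ to the centered functions. The Schatten 4-norm satisfies $\|\cdot\|_{S_4}^4\le\|\cdot\|_{\rm op}^2\|\cdot\|_{\rm HS}^2$.

Let $\Gamma(w,w')=\mathbb E_u[f_wf_{w'}]-1$, with $w,w'$ independent and uniform. For large $k$, the preceding bounds give
$$\mathbb E\Gamma=0,\qquad |\Gamma|\le2,\qquad \mathbb E\Gamma^2=\|f-1\|_{S_4}^4\le Ck^22^{-k}. \tag{E.1}$$

*Step 2: a hard testing problem.* Let $\mathcal S$ be the family of subsets of $[k]$ of size at most $k/3$, so that $|\mathcal S|\le2^{\mathsf h(1/3)k}$. Put
$$m_1=\lfloor p/(4|\mathcal S|)\rfloor,\qquad m_2=\lfloor p/4\rfloor,\qquad m=m_1m_2\ge cp^{1.0817}.$$

Let $Q_0$ be the uniform law on triples $(i,j,u)\in[m_1]\times[m_2]\times\mathcal U$. For an array $\mathbf w=(w_{ij})$ of elements of $\mathcal U$, let $Q_{\mathbf w}$ have density $f_{w_{ij}}(u)$ with respect to $Q_0$. Then $\mathsf{TV}(Q_{\mathbf w},Q_0)\to1/4$, uniformly in $\mathbf w$.

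Let $\bar Q$ be the uniform mixture of the laws $Q_{\mathbf w}^{\otimes n}$, and let $\Gamma_{ij}$ be independent copies of $\Gamma$. For $n\le p^{1.04}$ and large $p$, we have $2n\le m$. By (E.1),
$$\begin{aligned}1+\chi^2(\bar Q,Q_0^{\otimes n})&=\mathbb E\Big(1+\frac1m\sum_{i,j}\Gamma_{ij}\Big)^n\le\big(\mathbb Ee^{n\Gamma/m}\big)^m\\&\le\exp\Big(\frac{n^2\,\mathbb E\Gamma^2}m\Big)\le\exp\big(Cp^{-0.0017}\log^2p\big)\to1 .\end{aligned}$$
So the two error probabilities of any test sum to at least $1-o(1)$.

*Step 3: encoding by Ising models.* We use $\{0,1\}$-valued variables, since a quadratic polynomial in them is quadratic in the corresponding spins. Introduce
$$y_u\ (u\in\mathcal U),\qquad e_i\ (i\le m_1),\qquad e'_j\ (j\le m_2),\qquad z_{iS}\ (i\le m_1,\ S\in\mathcal S).$$
There are at most $p$ of them, and any unused spins are left independent and uniform. Put $y^S=\sum_{u\supset S}y_u$ and
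$$V_1=\Big(\sum_uy_u-1\Big)^2+\Big(\sum_ie_i-1\Big)^2+\Big(\sum_je'_j-1\Big)^2,$$
$$V_2=\sum_{i,S}\big(e_iy^S-2e_iz_{iS}-2y^Sz_{iS}+3z_{iS}\big).$$

When $V_1=0$, each summand of $V_2$ vanishes if $z_{iS}=e_iy^S$ and is at least $1$ otherwise. Thus $V=(1+\max|V_2|)V_1+V_2$ is a nonnegative quadratic. Its zeros correspond bijectively to the triples $(i,j,u)$.

Let $q$ interpolate $\log(2+(-1)^t)$ on $T$, and put
$$q_M(t)=q(t)-M\prod_{l\in T}(t-l).$$
Since $|T|=k/3$ is even, $e^{q_M(t)}\to(2+(-1)^t)\mathbf 1\{t\in T\}$ for integer $t$ as $M\to\infty$. The polynomial $q_M$ has degree $k/3$, so there are coefficients $\gamma_{ijS}$ with
$$q_M(|u\cap w_{ij}|)=\sum_{S\in\mathcal S}\gamma_{ijS}\mathbf 1\{S\subset u\}.$$

Define the Ising models
$$P_0\propto e^{-M'V},\qquad P_{\mathbf w}\propto\exp\Big(-M'V+\sum_{i,j,S}\gamma_{ijS}\,z_{iS}\,e'_j\Big).$$
As $M'\to\infty$ and then $M\to\infty$, they converge to the encodings of $Q_0$ and $Q_{\mathbf w}$. There are finitely many arrays $\mathbf w$, so we can fix $M$ and $M'$ that make every total variation error at most $p^{-2}$. The $n$-fold products then change by $o(1)$, and $\mathsf{TV}(P_{\mathbf w},P_0)\ge1/5$ for large $p$. The theorem follows from Step 2. ∎
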